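\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=4cm]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\cross}{\mathrm{cr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the area law]{A short proof of the area law\\ for random graph states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
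A random graph state is built by placing a maximally entangled pair on each edge of a graph and applying an independent Haar unitary at each vertex. Collins, Nechita and \.Zyczkowski showed that, for every bipartition, its average entanglement entropy is asymptotically the area of the boundary times the logarithm of the local dimension, minus a constant. We give a short, self-contained proof of this theorem, without Weingarten asymptotics, M\"obius inversion or flow decompositions. The average over each unitary is controlled by Cramer's rule. The marking that defines the area gives both the rank bound and the order of the moments. We also determine when the constant vanishes, and extend the law to subsystems of different dimensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A typical pure state of a large quantum system is almost maximally entangled across any given bipartition \cite{Pa93}. States produced by local interactions often behave differently: the entropy of a region is governed by the size of its boundary. Statements of this kind are called {\sl area laws}, see \cite{ECP10} for a review.

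Random graph states \cite{CNZ10} combine the two features, since their interactions are generic but confined to the vertices of a graph $\Gamma$. Collins, Nechita and \.Zyczkowski \cite[Theorem 6.1]{CNZ13} proved that, for any partition $\{S,T\}$ of the subsystems, the entropy of the reduced state satisfies
\begin{equation}\label{eq:intro}
\E H(\rho_S)=|\partial S|\log N-h_{\Gamma,S}+o(1)
\end{equation}
as the dimension $N$ of the subsystems grows. Here $|\partial S|$ is a combinatorial area and $h_{\Gamma,S}$ does not depend on $N$.

Their proof imports the moment asymptotics which form the main result of \cite{CNZ10}. These come from an expansion with two permutations per vertex, the asymptotics of the Weingarten function, a maximal flow problem, and M\"obius inversion over non-crossing partitions. A further theorem identifies the maximal flow with the area. Later work treats the related model of Gaussian tensor networks, where the leading term is a minimal cut \cite{HNQ16,Ha17}. For that model the constant correction is obtained from flows and partial orders in \cite{FLN24,HN25}, and the largest eigenvalue is analyzed in \cite{XFQT26}.

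Our purpose is to prove \eqref{eq:intro} directly. We keep from \cite{CNZ10,CNZ13} the method of moments and the use of the distance between permutations. The machinery listed above is replaced by two observations.
\begin{enumerate}
\item The average over one vertex is described by a linear system. After rescaling, its matrix has entries in $[0,1]$ and determinant close to $1$. The solution is therefore bounded, and the only coefficients that matter are visibly close to $1$.
\item Once an optimal marking is fixed, the exponent of $N$ in each term of a moment splits into a sum over the edges. The triangle inequality, applied to each edge separately, produces the area with no flow in between.
\end{enumerate}
The proof quotes only two textbook facts, Schur--Weyl duality and the moment convergence theorem. Both are stated where they are used.

Several ingredients have a history. The Gram matrix of permutation operators underlies Weingarten calculus \cite{CS06}, and its closeness to the identity is studied in \cite{Har23}. For equal dimensions, the coefficients in Lemma \ref{lem:vertex} are instances of the triangle weights of Zhou and Nahum \cite{ZN19}, who express them through Weingarten functions. Bounding a rank by a cut is standard \cite{CFS16}. The recoloring in Lemma \ref{lem:rank} is the augmenting path idea of Ford and Fulkerson \cite{FF62}, carried out directly on markings.

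Section \ref{sec:model} describes the model. Section \ref{sec:area} defines the area and bounds the rank, Section \ref{sec:vertex} computes the average over one vertex, and Section \ref{sec:main} completes the proof. The last three sections, which the proof does not need, discuss the correction term, unequal dimensions and open questions.

\section{Random graph states}\label{sec:model}

Let $\Gamma=(V,E)$ be a finite graph with $k$ vertices, in which loops and multiple edges are allowed. Each edge $\{i,j\}$ has two ends $i$ and $j$, called {\sl subsystems}, and each subsystem carries a copy of $\C^N$. We write $v(i)$ for the vertex to which $i$ is attached. Isolated vertices carry no subsystem, so we discard them. The random graph state is
\begin{equation}
\ket{\Psi}=\Big(\bigotimes_{v\in V}U_v\Big)\bigotimes_{\{i,j\}\in E}\ket{\Phi}_{ij},
\qquad
\ket{\Phi}=\frac1{\sqrt N}\sum_{n=1}^N\ket n\otimes\ket n,
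\end{equation}
where the $U_v$ are independent Haar unitaries and $U_v$ acts on all the subsystems attached to $v$.

Split the subsystems into a {\sl surviving} set $S$ and a {\sl traced} set $T$, and put
\begin{equation}
\rho_S=\Tr_T\ket\Psi\bra\Psi,\qquad H(\rho_S)=-\Tr\rho_S\log\rho_S .
\end{equation}
Let $s(v)$ and $t(v)$ be the numbers of surviving and of traced subsystems at $v$. In \cite{CNZ13} these data are recorded in a network $\mathcal N_{\Gamma,S}$, where $v$ is joined to a source with capacity $t(v)$, to a sink with capacity $s(v)$, and to each other vertex with the multiplicity of the corresponding edge. The network determines $\Gamma$ and $s$, since the number of loops at $v$ can be recovered from $\deg v=s(v)+t(v)$.

As an illustration, take a graph with one edge and trace out one of its ends. If the edge joins two different vertices, then $\rho_S=I/N$ and $H(\rho_S)=\log N$. If it is a loop, then $\ket\Psi$ is a uniformly random unit vector and $\E H(\rho_S)=\log N-\frac12+o(1)$, see \cite{Pa93}. The two examples have the same area and different corrections.

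\section{The boundary area and the rank of a marginal}\label{sec:area}

The unitary $U_v$ mixes the subsystems at $v$, so the area should depend only on how many of them survive. The following definition is that of \cite{CNZ13}.

\begin{definition}
A \emph{marking} is a set $M$ of subsystems containing exactly $s(v)$ of those attached to $v$, for every vertex $v$. An edge is \emph{crossing} if exactly one of its ends lies in $M$, and $\cross(M)$ is the number of crossing edges. The \emph{area} of the partition $\{S,T\}$ is
\begin{equation}
|\partial S|=\max_M\cross(M).
\end{equation}
\end{definition}

From now on we write $X=|\partial S|$ and fix a marking $M$ with $\cross(M)=X$.

\begin{lemma}\label{lem:rank}
For every choice of the unitaries, $\rk\rho_S\leq N^X$.
\end{lemma}

\begin{proof}
For $A\subseteq V$, let $e(A)$ be the number of edges between $A$ and its complement, and put
\begin{equation}\label{eq:cut}
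c(A)=e(A)+\sum_{v\in A}t(v)+\sum_{v\notin A}s(v).
\end{equation}
Consider the bipartition whose first side consists of the subsystems attached to $A$. Each $U_v$ acts within one side, so the Schmidt rank of $\ket\Psi$ across it is $N^{e(A)}$. Moving one subsystem to the other side multiplies the Schmidt rank by at most $N$, as one sees by expanding in a basis of that subsystem. We reach $\{S,T\}$ in $c(A)-e(A)$ such moves, so $\rk\rho_S\leq N^{c(A)}$. It remains to find $A$ with $c(A)=X$.

Color the subsystems in $M$ white and the others black, so that each edge is white, black or crossing. Orient each crossing edge from its black end to its white end. Let $A$ be the set of vertices reachable by an oriented path, possibly of length zero, from a vertex that touches a white edge. Then the white edges lie inside $A$, and no oriented edge leaves $A$.

We claim that no black edge touches $A$. Otherwise there is an oriented path through distinct vertices $v_0,\ldots,v_\ell$, with $\ell\geq0$, a white edge at $v_0$ and a black edge at $v_\ell$. Use these two edges to enter $v_0$ and to leave $v_\ell$. Each $v_r$ is then entered through a white subsystem and left through a black one. Exchange these two colors at every $v_r$, which gives another marking. The edges of the path have both ends recolored and still cross. The two extra edges have one end recolored and become crossing. This contradicts the maximality of $M$.

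Now $c(A)$ counts the edges between $A$ and its complement, the black subsystems inside $A$, and the white subsystems outside $A$. White and black edges contribute nothing. A crossing edge contributes exactly $1$: through its black end if it lies inside $A$, through its white end if it lies outside, and through $e(A)$ if it enters $A$. Hence $c(A)=X$.
\end{proof}

\section{Averaging over one vertex}\label{sec:vertex}

Fix $p\geq1$, and let $\gamma=(1\,2\cdots p)$ be the full cycle in the symmetric group $\Sym_p$. The least number of transpositions leading from $\alpha$ to $\beta$ is
\begin{equation}
d(\alpha,\beta)=p-\#(\alpha^{-1}\beta),
\end{equation}
where $\#$ counts cycles. This is a metric, and $d(\id,\gamma)=p-1$. We call $\beta$ {\sl geodesic} if $d(\id,\beta)+d(\beta,\gamma)=p-1$.

There are at most $4^p$ geodesic permutations. This is well known \cite{Bi97}, and we recall the reason. A transposition either merges two cycles or cuts one cycle into two arcs. A chain of $p-1$ transpositions from $\gamma$, which has one cycle, to $\id$, which has $p$, must consist of cuts only. By induction along the chain, the cycles of a geodesic permutation are increasing and form a non-crossing partition. Such a partition is determined by two subsets of $\{1,\ldots,p\}$, the minima and the maxima of its blocks: reading from left to right, any point other than a minimum joins the most recently opened block that is still unfinished.

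For any dimension $D$, let $R_\beta$ be the real orthogonal matrix that permutes the factors of $(\C^D)^{\otimes p}$ according to $\beta$. Counting fixed basis vectors gives $\Tr R_\beta=D^{\#\beta}$. Thus, for the normalized trace $\tr=D^{-p}\Tr$,
\begin{equation}\label{eq:gram}
\tr(R_\alpha^*R_\beta)=D^{-d(\alpha,\beta)}.
\end{equation}
{\sl Schur--Weyl duality} states that an operator on $(\C^D)^{\otimes p}$ which commutes with $Q^{\otimes p}$ for all unitaries $Q$ is a linear combination of the $R_\beta$, see \cite[Chapter 7]{Wa18}. If $\C^D=\C^a\otimes\C^b$, the permutation operator factors as $R_\beta\otimes R_\beta$ on $(\C^a)^{\otimes p}\otimes(\C^b)^{\otimes p}$.

\begin{lemma}\label{lem:vertex}
Let $U$ be a Haar unitary on $\C^a\otimes\C^b$, and put $w(\beta)=a^{-d(\beta,\gamma)}\,b^{-d(\beta,\id)}$. Then
\begin{equation}\label{eq:twirl}
\E\big[(U^{\otimes p})^*(R_\gamma\otimes I)\,U^{\otimes p}\big]
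=\sum_{\beta\in\Sym_p}x(\beta)\,w(\beta)\,R_\beta\otimes R_\beta ,
\end{equation}
where, as $a,b\to\infty$, all the coefficients $x(\beta)$ remain bounded, and $x(\beta)\to1$ if $\beta$ is geodesic.
\end{lemma}

\begin{proof}
By invariance of the Haar measure, the left side commutes with every $Q^{\otimes p}$, so it has an expansion of this form. Multiply \eqref{eq:twirl} by $(R_\alpha\otimes R_\alpha)^*$, which commutes with $U^{\otimes p}$, and take normalized traces. By \eqref{eq:gram},
\[
w(\alpha)=\sum_\beta G_{\alpha\beta}\,w(\beta)\,x(\beta),\qquad G_{\alpha\beta}=(ab)^{-d(\alpha,\beta)} .
\]
Dividing by $w(\alpha)$, we obtain the linear system
\begin{equation}\label{eq:system}
\sum_\beta K_{\alpha\beta}\,x(\beta)=1,\qquad
K_{\alpha\beta}=\frac{G_{\alpha\beta}\,w(\beta)}{w(\alpha)}=a^{-\Delta_\gamma}\,b^{-\Delta_{\id}},
\end{equation}
where $\Delta_\sigma=d(\alpha,\beta)+d(\beta,\sigma)-d(\alpha,\sigma)\geq0$. The entries of $K$ thus lie in $[0,1]$. Moreover $K$ is conjugate to $G$ by a diagonal matrix, and $G\to I$, so $\det K\to1$. By Cramer's rule, $x$ is bounded.

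If $\alpha$ is geodesic, then
\[
\Delta_\gamma+\Delta_{\id}=2d(\alpha,\beta)+d(\id,\beta)+d(\beta,\gamma)-(p-1)\geq2d(\alpha,\beta).
\]
Hence $K_{\alpha\beta}\to0$ for $\beta\neq\alpha$, while $K_{\alpha\alpha}=1$. Row $\alpha$ of \eqref{eq:system} gives $x(\alpha)\to1$.
\end{proof}

\section{The area law for an arbitrary partition}\label{sec:main}

A {\sl labeling} is a family $\beta=(\beta_v)_{v\in V}$ of elements of $\Sym_p$ such that $\beta_v=\gamma$ whenever $t(v)=0$, and $\beta_v=\id$ whenever $s(v)=0$. Its {\sl cost} is
\begin{equation}\label{eq:cost}
F(\beta)=\sum_{v\in V}\big[s(v)\,d(\beta_v,\gamma)+t(v)\,d(\beta_v,\id)\big]+\sum_{\{i,j\}\in E}d(\beta_{v(i)},\beta_{v(j)}).
\end{equation}
Let $B_p$ be the set of labelings of cost $X(p-1)$. It depends only on $\Gamma$ and $s$, hence only on the network $\mathcal N_{\Gamma,S}$.

We use the {\sl moment convergence theorem} in the following form \cite[Sections 25 and 30]{Bil95}. Suppose that $\mu_N$ are probability measures on $[0,\infty)$ whose $p$-th moments converge to limits $m_p\leq C^p$, for all $p\geq1$ and some constant $C$. Then there is a unique probability measure $\mu$ on $[0,\infty)$ with moments $m_p$, and $\int\phi\,d\mu_N\to\int\phi\,d\mu$ for every continuous $\phi$ of at most polynomial growth.

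\begin{theorem}[Area law, {\cite[Theorem 6.1]{CNZ13}}]\label{thm:main}
For every graph $\Gamma$ and every partition $\{S,T\}$ of its subsystems, as $N\to\infty$,
\begin{equation}
\E H(\rho_S)=|\partial S|\log N-h_{\Gamma,S}+o(1),\qquad
h_{\Gamma,S}=\int y\log y\,d\mu(y)\geq0,
\end{equation}
where $\mu$ is the unique probability measure on $[0,\infty)$ with moments $|B_p|$. In particular, $h_{\Gamma,S}$ depends only on the network $\mathcal N_{\Gamma,S}$.
\end{theorem}

\begin{proof}
{\sl Step 1: expanding the moments.} The number $\Tr\rho_S^p=\Tr(\rho_S^{\otimes p}R_\gamma)$ is the expectation value, in the state $\ket\Psi^{\otimes p}$, of the operator that acts as $R_\gamma$ on the $p$ copies of each surviving subsystem and as the identity on the rest. By independence, we can average this operator over each $U_v$ separately.

If $s(v),t(v)\geq1$, we apply Lemma \ref{lem:vertex} with $a=N^{s(v)}$ and $b=N^{t(v)}$, and call its coefficients $x_v$. If $t(v)=0$ or $s(v)=0$, the operator at $v$ already commutes with $U_v^{\otimes p}$. The expansion then has the single term $\beta_v=\gamma$ or $\beta_v=\id$, respectively, with $x_v=w=1$.

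In the term indexed by a labeling $\beta$, the subsystem $i$ carries $R_{\beta_{v(i)}}$. Each edge contributes a factor of the form
\[
\bra\Phi^{\otimes p}(R_\sigma\otimes R_\tau)\ket\Phi^{\otimes p}=\tr(R_\sigma^{\mathsf T}R_\tau)=N^{-d(\sigma,\tau)}.
\]
Therefore
\begin{equation}\label{eq:moments}
\E\Tr\rho_S^p=\sum_{\beta}N^{-F(\beta)}\prod_{v\in V}x_v(\beta_v).
\end{equation}

{\sl Step 2: one edge at a time.} Put $\varepsilon_i=\gamma$ for $i\in M$ and $\varepsilon_i=\id$ for $i\notin M$. Since $M$ is a marking, we can distribute the vertex terms of \eqref{eq:cost} among the subsystems. The triangle inequality then gives
\begin{equation}\label{eq:edges}
\begin{split}
F(\beta)&=\sum_{\{i,j\}\in E}\big[d(\varepsilon_i,\beta_{v(i)})+d(\beta_{v(i)},\beta_{v(j)})+d(\beta_{v(j)},\varepsilon_j)\big]\\
&\geq\sum_{\{i,j\}\in E}d(\varepsilon_i,\varepsilon_j)=X(p-1).
\end{split}
\end{equation}
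If $\beta\in B_p$, equality holds on every edge. On a crossing edge this forces the labels at both ends to be geodesic. On any other edge it forces both to equal $\varepsilon_i$, which is geodesic too. Every vertex meets an edge, so all the $\beta_v$ are geodesic. Consequently $|B_p|\leq4^{kp}$, and $\prod_vx_v(\beta_v)\to1$ for $\beta\in B_p$. The other labelings have larger cost and bounded coefficients, so \eqref{eq:moments} yields
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}N^{X(p-1)}\,\E\Tr\rho_S^p=|B_p|\leq4^{kp}.
\end{equation}

{\sl Step 3: the entropy.} Let $L=N^X$. By Lemma \ref{lem:rank}, the non-zero eigenvalues of $\rho_S$ can be padded with zeros to a list $\lambda_1\geq\cdots\geq\lambda_L$. The probability measure $\mu_N=\E\,\frac1L\sum_{n=1}^L\delta_{L\lambda_n}$ satisfies
\[
\int y^p\,d\mu_N=L^{p-1}\,\E\Tr\rho_S^p,\qquad
\int y\log y\,d\mu_N=\log L-\E H(\rho_S).
\]
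By \eqref{eq:limit}, the moment convergence theorem applies, and with $\phi(y)=y\log y$ it gives the asymptotic formula. Finally, $\mu$ has mean $1$, so $h_{\Gamma,S}\geq0$ by Jensen's inequality.
\end{proof}

\section{The correction term}\label{sec:correction}

In \cite{CNZ13} the constant $h_{\Gamma,S}$ is called positive. This has to be read as non-negative, since it vanishes in the first example of Section \ref{sec:model}. The case $p=2$ decides when it is strictly positive.

\begin{proposition}
Let $\nu$ be the number of sets $A\subseteq V$ with $c(A)=|\partial S|$ that contain every vertex with $t(v)=0$ and no vertex with $s(v)=0$. Then $h_{\Gamma,S}>0$ if and only if $\nu\geq2$.
\end{proposition}

\begin{proof}
For $p=2$ a labeling is determined by $A=\{v:\beta_v=\gamma\}$, and its cost is the quantity $c(A)$ in \eqref{eq:cut}. Thus $\nu=|B_2|$, and $\mu$ has mean $1$ and variance $\nu-1$. Since $y\log y$ is strictly convex, $h_{\Gamma,S}=0$ exactly when $\mu=\delta_1$, that is, when $\nu=1$.
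\end{proof}

For instance, if each vertex is entirely surviving or entirely traced, there is only one labeling and $h_{\Gamma,S}=0$. This agrees with the exact law for adapted marginals in \cite{CNZ13}. For the single loop, $B_p$ consists of all the geodesic permutations, which are counted by the Catalan numbers \cite{Bi97}. Then $\mu$ is the Marchenko--Pastur law of parameter $1$, and $h_{\Gamma,S}=\frac12$.

\section{Subsystems of different dimensions}\label{sec:dimensions}

For unequal dimensions, the moments were computed in \cite[Theorem 5.4]{CNZ10}, and a general area law was left open in \cite{CNZ13}. The proof above covers this case, with the same area.

\begin{proposition}
Suppose that subsystem $i$ has dimension $r_iN$, where the $r_i$ are fixed positive integers that agree on the two ends of each edge. Then $\E H(\rho_S)-|\partial S|\log N$ has a finite limit as $N\to\infty$.
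\end{proposition}

\begin{proof}
Put $r=\max_ir_i$ and $L=(rN)^X$. The proof of Lemma \ref{lem:rank} gives $\rk\rho_S\leq L$. In Step 1, apply Lemma \ref{lem:vertex} with $a$ and $b$ the dimensions of the surviving and traced parts of the vertex. The term $\beta$ in \eqref{eq:moments} acquires a factor $\kappa(\beta)\in(0,1]$, which is a product of non-positive powers of the $r_i$ and does not depend on $N$. Step 2 gives
\[
\lim_{N\to\infty}L^{p-1}\,\E\Tr\rho_S^p=r^{X(p-1)}\sum_{\beta\in B_p}\kappa(\beta)\leq(r^X4^k)^p .
\]
Step 3, with this value of $L$, shows that $\log L-\E H(\rho_S)$ converges.
\end{proof}

\section{Perspectives and open questions}

The argument treats one moment at a time, so it gives no rate for the error in Theorem \ref{thm:main}. A rate would call for a version of Lemma \ref{lem:vertex} in which $p$ grows with the dimension, and Cramer's rule is too crude for that.

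The constant $h_{\Gamma,S}$ is also determined only implicitly, through the numbers $|B_p|$. For Gaussian networks, the analogous measure is known explicitly when an associated partial order is series-parallel \cite{FLN24,HN25}. It would be interesting to have a direct formula for the correction for an arbitrary graph.

\begin{thebibliography}{99}

\bibitem{Bi97}
P.~Biane, \emph{Some properties of crossings and partitions}, Discrete Math. 175 (1997), 41--53.

\bibitem{Bil95}
P.~Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{CNZ10}
B.~Collins, I.~Nechita and K.~\.Zyczkowski, \emph{Random graph states, maximal flow and Fuss--Catalan distributions}, J. Phys. A 43 (2010), 275303; arXiv:1003.3075.

\bibitem{CNZ13}
B.~Collins, I.~Nechita and K.~\.Zyczkowski, \emph{Area law for random graph states}, J. Phys. A 46 (2013), 305302; arXiv:1302.0709.

\bibitem{CS06}
B.~Collins and P.~\'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. 264 (2006), 773--795.

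\bibitem{CFS16}
S.~X.~Cui, M.~H.~Freedman, O.~Sattath, R.~Stong and G.~Minton, \emph{Quantum max-flow/min-cut}, J. Math. Phys. 57 (2016), 062206.

\bibitem{ECP10}
J.~Eisert, M.~Cramer and M.~B.~Plenio, \emph{Area laws for the entanglement entropy}, Rev. Mod. Phys. 82 (2010), 277--306.

\bibitem{FLN24}
K.~Fitter, F.~Loulidi and I.~Nechita, \emph{A max-flow approach to random tensor networks}, arXiv:2407.02559.

\bibitem{FF62}
L.~R.~Ford and D.~R.~Fulkerson, \emph{Flows in Networks}, Princeton University Press, 1962.

\bibitem{Har23}
A.~W.~Harrow, \emph{Approximate orthogonality of permutation operators, with application to quantum information}, arXiv:2309.00715.

\bibitem{Ha17}
M.~B.~Hastings, \emph{The asymptotics of quantum max-flow min-cut}, Comm. Math. Phys. 351 (2017), 387--418.

\bibitem{HNQ16}
P.~Hayden, S.~Nezami, X.-L.~Qi, N.~Thomas, M.~Walter and Z.~Yang, \emph{Holographic duality from random tensor networks}, J. High Energy Phys. 11 (2016), 009.

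\bibitem{HN25}
M.~Hu and I.~Nechita, \emph{Canonical partial ordering from min-cuts and quantum entanglement in random tensor networks}, arXiv:2506.23894.

\bibitem{Pa93}
D.~N.~Page, \emph{Average entropy of a subsystem}, Phys. Rev. Lett. 71 (1993), 1291--1294.

\bibitem{Wa18}
J.~Watrous, \emph{The Theory of Quantum Information}, Cambridge University Press, 2018.

\bibitem{XFQT26}
H.~Xu, S.~Fu, Y.~Qiao and D.~Tao, \emph{Sharp norms from finite structure: graph matrices and structured chaoses}, arXiv:2609.14266.

\bibitem{ZN19}
T.~Zhou and A.~Nahum, \emph{Emergent statistical mechanics of entanglement in random unitary circuits}, Phys. Rev. B 99 (2019), 174205; arXiv:1804.09737.

\end{thebibliography}

\end{document}
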